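# Sharp bounds on the degree of ergodicity and on quantum scarring in the coupled top model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mondal, Sinha and Sinha found non-ergodic and scarred eigenstates in the coupled top model of two spins of magnitude $S$. They measured the degree of ergodicity numerically by the relative entanglement entropy and the multifractal dimensions. We determine how small these measures can be as $S\to\infty$. For every coupling and every eigenstate at a regular energy, the relative entanglement entropy is asymptotically at least $1/2$. Apart from two energies that our proof omits, the dimension $D_1$ is at least $3/4$. For almost every coupling, exact eigenstates attain both values. At the energies of the unstable steady states we prove the bounds $1/4$ and $5/8$, and we show that the overlap of a scar with its fixed point tends to zero. The main tool is a purity estimate for general semiclassical Hamiltonians with two degrees of freedom.

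## I. Introduction

A random state of a bipartite system has nearly maximal entanglement [1] and spreads over a finite fraction of any fixed basis. Eigenstates of interacting systems can depart from this behavior, for instance by concentrating near a periodic orbit [2]. It is natural to ask how large the departure can be.

The coupled top (CT) model [3] is a convenient setting, since its classical dynamics ranges from regular to chaotic. Mondal, Sinha and Sinha [4,5] identified scars of its unstable fixed points and periodic orbits. In Ref. [5] they used the relative entanglement entropy $S_{en}/S_{max}$ and the dimension $D_1$ to expose non-ergodic states across the energy band. They also observed that the overlap of scarred states with an unstable fixed point seems to level off as $S$ grows. These conclusions rest on diagonalization at finite $S$.

Weakly entangled localized states have been seen numerically in other semiclassical models [6]. Analytical work has treated spectral averages in integrable collective models [7] and upper bounds at low energy [8]. We know of no lower bound that covers every eigenstate of the CT model.

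In this work we prove such bounds without any assumption on the classical dynamics, and we show that they are optimal at regular energies. Several ingredients have precedents:

- The bound on $D_1$ uses Sogge's $L^p$ estimate [9], in the form given by Koch, Tataru and Zworski [10].
- Our purity estimate adapts the $L^4$ method of Fourier restriction theory [11]. Schatten-class restriction estimates for phase-space translations appear in Ref. [12].
- The logarithmic spreading near an unstable point is known in one dimension [13]. We treat it with an escape function, as is standard for hyperbolic orbits [14].
- Varying a parameter to pass from approximate to exact eigenstates is an idea of Hassell. Colin de Verdière applied it to elliptic geodesics, using perturbations that vanish on the orbit [15]. The CT coupling does not vanish on the orbit, so we need a different argument.

The paper is organized as follows. Section II describes the model. The lower bounds are derived in Sec. III. Section IV treats scars and proves optimality, and Sec. V concludes. Appendix A proves the purity estimate, Appendix B a classical lemma, and Appendix C the bound on the weight near an unstable steady state.

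## II. Model and classical analysis

We set $h=1/S$ and divide the CT Hamiltonian by $S$:

$$\hat H=-\frac{\hat S_{1x}+\hat S_{2x}}{S}-\mu\,\hat V,\qquad \hat V=\frac{\hat S_{1z}\hat S_{2z}}{S^2},\qquad \mu>0 .$$

The Hilbert space has dimension $\mathcal N=(2S+1)^2$. The classical spins are unit vectors $\vec s_i=(x_i,y_i,z_i)$ with azimuths $\phi_i$. The energy $H=-x_1-x_2-\mu z_1z_2$ generates

$$\dot x_i=\mu z_{\bar i}y_i,\qquad \dot y_i=z_i-\mu z_{\bar i}x_i,\qquad \dot z_i=-y_i, \tag{1}$$

where $\bar i$ labels the other spin.

### A. Steady states

The band is $[-E_*,E_*]$, with $E_*=2$ for $\mu\le1$ and $E_*=\mu+1/\mu$ for $\mu>1$. In the notation of Ref. [5], the fixed points (FPs) with energy in the interior of the band are:

- the two $\pi$-modes $x_1=-x_2=\pm1$, at $E=0$;
- for $\mu>1$, FP-I and FP-II, $x_1=x_2=\pm1$, at $E=\mp2$.

We call these energies *critical*, and all other interior energies *regular*.

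The product unitary $e^{i\pi\hat S_{1z}}e^{i\pi\hat S_{2y}}$ reverses the sign of $\hat H$ and permutes the $\hat S_z$ basis up to phases. It therefore suffices to treat $E\le0$.

Two functions will control the eigenstates: $y_1y_2$ and

$$\kappa=x_1y_2^2+x_2y_1^2 .$$

**Lemma 1.**

(i) On a nonconstant trajectory, the zeros of $y_1y_2$ are isolated in time.

(ii) The same holds for $\kappa$ on a nonconstant recurrent trajectory of energy $E\ne\pm\mu/4$.

(iii) At a $\pi$-mode, and at FP-I for $\mu>1$, the quadratic parts of $y_1y_2$ and $\kappa$ have isolated zeros on every nonzero solution of the linearized equations.

The proof is in Appendix B.

### B. Semiclassical description

To a state with components $\psi(m_1,m_2)$ in the $\hat S_z$ basis we attach the function $\Psi(\phi)=(2\pi)^{-1}\sum_m\psi(m)e^{im\cdot\phi}$. Then $\hat S_z/S=hD_\phi$, where $D=-i\partial$, and

$$\hat S_+=e^{i\phi/2}\big[(S+\tfrac12)^2-\hat S_z^2\big]^{1/2}e^{i\phi/2}.$$

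Away from the poles $z_i=\pm1$, $\hat H$ is therefore the Weyl quantization of a symbol $H+O(h)$, where the error estimate holds with all derivatives.

We write $\mathrm{Op}(b)$ for the Weyl quantization $b^w$, joined by a fixed partition of unity to coherent-state quantization near the poles. We put $\langle b\rangle=\langle\psi|\mathrm{Op}(b)|\psi\rangle$. Symbols will depend on $h$ only away from the poles. We use the following standard facts [16].

**(S1)** If $|\partial^\gamma b|\le C_\gamma h^{-|\gamma|/2}$ for all $\gamma$, then $\mathrm{Op}(b)$ is uniformly bounded and $\frac ih[\hat H,\mathrm{Op}(b)]=\mathrm{Op}(\dot b)+O(h^{1/2})$. Thus $\langle\dot b\rangle=O(h^{1/2})$ in an eigenstate.

**(S2)** If $b\ge0$ and $|\partial^\gamma b|\le C_\gamma\varrho\,h^{-|\gamma|/2}$ for $|\gamma|\ge2$, then $\mathrm{Op}(b)\ge-C\varrho$.

**(S3)** On symbols with $|\partial^\gamma b|\le C_\gamma h^{-\delta|\gamma|}$, $\delta<1/2$, Op is multiplicative up to $O(h^{1-2\delta})$.

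**(S4)** If $b$ is independent of $h$, the error in (S1) is $O(h)$. Moreover $\langle b\rangle=\int b\,dQ+O(h)$, where $Q$ is the Husimi probability distribution of $\psi$.

## III. Ergodic behavior and multifractality of eigenstates

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the Schmidt weights of $\psi$, that is, the eigenvalues of the reduced density matrix $\hat\rho_S$. Following Ref. [5], we use

$$S_{en}=-\sum_k\lambda_k\ln\lambda_k,\qquad S_{max}=\ln(2S+1)-\tfrac12,$$

$$S_{\rm Sh}=-\sum_m|\psi(m)|^2\ln|\psi(m)|^2,\qquad D_1=S_{\rm Sh}/\ln\mathcal N .$$

**Theorem 1.** Fix $\mu>0$. Along any sequence $S\to\infty$, let $\psi_S$ be normalized eigenstates of $\hat H$ with eigenvalues $E_S\to E\in(-E_*,E_*)$.

(a) If $E$ is regular, then
$$\liminf\frac{S_{en}}{S_{max}}\ge\frac12,\qquad \liminf D_1\ge\frac34 .$$

(b) If $E$ is critical, then
$$\liminf\frac{S_{en}}{S_{max}}\ge\frac14,\qquad \liminf D_1\ge\frac58 .$$

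More precisely, for $0<a<1/2$,

$$\limsup\sum_{k\le S^a}\lambda_k\le\begin{cases}0,&E\text{ regular},\\ 2a,&E\text{ critical}.\end{cases}\tag{2}$$

The statements about $D_1$ are asserted for $E\neq\pm\mu/4$.

The exponents in (a) are those of a tube of width $\sqrt h$ around one trajectory. Such a tube covers about $S^{1/2}$ Planck cells of either spin and about $S^{3/2}$ basis states. The theorem says that no eigenstate can be more concentrated.

### A. Local estimates

Regard $f\in L^2(\mathbb R\times\mathbb R)$ as an integral kernel, and let $\|f\|_{\mathfrak S_4}$ be the $\ell^4$ norm of its singular values. For a normalized state, $\|\psi\|_{\mathfrak S_4}^4$ is the purity $\mathrm{Tr}\,\hat\rho_S^2$.

Let $p(X_1,X_2)$ be a real symbol on $T^*\mathbb R\times T^*\mathbb R$, bounded with all derivatives. Define

$$\mathfrak m=\sum_{j,k}\frac{\partial^2p}{\partial X_1^j\,\partial X_2^k}\,\dot X_1^j\dot X_2^k,\qquad N(f)=\|f\|+h^{-1}\|p^wf\|,$$

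where the dots refer to the Hamiltonian flow of $p$.

**Proposition 1.** If $\chi\in C_c^\infty$ and $\mathfrak m\ne0$ on $\operatorname{supp}\chi$, then

$$\|\chi^wf\|_{\mathfrak S_4}\le Ch^{1/8}N(f). \tag{3}$$

This is proved in Appendix A.

For $D_1$ we use the following result of Ref. [10]. Write $q$ for the positions and $\xi$ for the momenta. Suppose that on $\operatorname{supp}\chi\cap\{p=0\}$ we have $\partial_\xi p\ne0$, and that the curves $\{\xi:p(q,\xi)=0\}$ have nonzero curvature there. Then $\|\chi^wf\|_{L^6}\le Ch^{-1/6}N(f)$. Interpolation with $L^2$ gives

$$\|\chi^wf\|_{L^4}\le Ch^{-1/8}N(f). \tag{4}$$

The constants in (3) and (4) depend only on finitely many derivatives of the symbols, the size of the support, and the lower bounds in the nondegeneracy conditions.

For the CT model, $\mathfrak m=-\mu y_1y_2$. Taking $z$ as position, we have $\partial_{\phi_i}H=y_i$ and $\partial^2_{\phi_i}H=x_i$. The curvature condition is therefore $\kappa\ne0$.

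To transfer the estimates to spins, let $b$ be supported in a small coordinate box. The function attached to $\mathrm{Op}(b)\psi$ is the periodization of $f=b^w\Psi$, where only one period of $b$ is kept. Since $f=O(h^\infty)$ outside the box, $f$ and $\mathrm{Op}(b)\psi$ have the same singular values up to $O(h^\infty)$.

The components of $\mathrm{Op}(b)\psi$ are the samples $h(\mathcal F_hf)(hm)$ of the unitary semiclassical Fourier transform. The Plancherel–Pólya sampling inequality gives

$$\|\mathrm{Op}(b)\psi\|_{\ell^4}^4\le Ch^2\|\mathcal F_hf\|_{L^4}^4+O(h^\infty).$$

A slightly larger cutoff of an eigenfunction has $N=O(1)$ for $p=H-E_S$. Hence (3) and (4) give, with $R=1$,

$$\|\mathrm{Op}(b)\psi\|_{\mathfrak S_4}^4\le C\,\frac{h^{1/2}}R,\qquad \|\mathrm{Op}(b)\psi\|_{\ell^4}^4\le C\,\frac{h^{3/2}}R . \tag{5}$$

The first bound requires $y_1y_2\neq0$ on $\operatorname{supp}b$, and the second requires $\kappa\ne0$ as well.

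We also need (5) at a small distance $R\ge h^{\delta}$, $\delta<1/2$, from a FP. Let $\zeta$ be the displacement from the FP in the coordinates $(\phi,z)$, and let $b=\tilde b(\zeta/R)$ with $\tilde b$ supported in a fixed annulus.

The dilation $\zeta=R\tilde\zeta$ is implemented by a product unitary. It replaces $h$ by $\tilde h=h/R^2$, and we take $\tilde p=R^{-2}(H(R\tilde\zeta)-E_S)$. The derivatives of $\tilde p$ are bounded uniformly in $R$, and the $O(h)$ correction to $H$ becomes $O(\tilde h)$. If the constant term of $\tilde p$ is large, then $\tilde p$ is elliptic and the piece is $O(\tilde h)$ in $L^2$, which is better than we need.

The nondegeneracy quantities of $\tilde p$ are $-\mu y_1y_2/R^2$ and $\kappa/R^2$. When they are bounded away from zero, (3) and (4) apply with $\tilde h$. Undoing the dilation multiplies $\|\mathcal F f\|^4_{L^4}$ by $R^{-2}$ and preserves singular values. This gives (5) uniformly in $R$.

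### B. Proof of Theorem 1

For critical $E$, fix $0<\alpha'<\alpha<1/2$. Near each FP of energy $E$, let $\chi_\alpha$ be a fixed smooth function of $\ln|\zeta|/\ln h$ with values in $[0,1]$. We take it equal to $1$ for $|\zeta|\le h^{1/2-\alpha'}$ and to $0$ for $|\zeta|\ge h^{1/2-\alpha}$. Appendix C proves the following.

**Lemma 2.** $\limsup\|\mathrm{Op}(\chi_\alpha)\psi_S\|^2\le2\alpha$.

For regular $E$, set $\chi_\alpha=0$ and $\alpha'=1/2$.

*Limit measure.* Introduce polar coordinates at each FP of energy $E$, so that the point is replaced by its sphere of directions. The flow extends smoothly to the resulting compact space $\tilde M$. On the added spheres it is the linearized flow acting on directions.

By (S2), along a subsequence,

$$\langle b\,(1-\chi_\alpha)^2\rangle\longrightarrow\int b\,d\nu,\qquad b\in C^\infty(\tilde M),$$

for a finite positive measure $\nu$. By (S3), $\nu$ is supported on $H=E$. It is invariant by (S1), because $\dot\chi_\alpha=O(1/\ln S)$.

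Let $Z\subset\tilde M$ be the zero set of $y_1y_2\kappa$, where near the added spheres we divide this function by $|\zeta|^4$. The set $Z$ contains the poles. By Lemma 1 and Poincaré recurrence, $\nu$-almost every trajectory meets $Z$ only at isolated times. Invariance and Fubini's theorem then give $\nu(Z)=0$. If $E=\pm\mu/4$, we omit the factor $\kappa$ and use only the first bound in (5).

*Decomposition.* Given $\epsilon>0$, choose a smooth $b$ that vanishes near $Z$ and satisfies $\int(1-b)^2d\nu<\epsilon^2$. Put

$$\psi'=\mathrm{Op}\big(b(1-\chi_\alpha)\big)\psi_S .$$

By (S3) and Lemma 2, $\limsup\|\psi_S-\psi'\|$ is at most $\epsilon$ in the regular case and $\sqrt{2\alpha}+\epsilon$ in the critical case.

Split $b(1-\chi_\alpha)$ into finitely many pieces of size one and dyadic pieces at distances $R\gtrsim h^{1/2-\alpha'}$ from the FPs. Summing the fourth roots of (5), which form a geometric series, we obtain

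$$\|\psi'\|_{\mathfrak S_4}^4\le Ch^{\alpha'},\qquad\|\psi'\|_{\ell^4}^4\le Ch^{1+\alpha'} .$$

*Entropies.* The $\ell^2$ norm of the $r$ largest singular values is a matrix norm. It is bounded by the Hilbert–Schmidt norm and by $r^{1/4}\|\cdot\|_{\mathfrak S_4}$. Therefore

$$\Big(\sum_{k\le S^a}\lambda_k\Big)^{1/2}\le Ch^{(\alpha'-a)/4}+\|\psi_S-\psi'\| .$$

Take $\alpha'>a$. Let $S\to\infty$, then $\epsilon\to0$, and in the critical case $\alpha\downarrow a$. Since we may start from any subsequence, this proves (2). The same argument with the $\ell^4$ norm shows that the $S^{1+a}$ largest values of $|\psi_S(m)|^2$ also obey (2).

A decreasing probability vector has $\lambda_k\le1/k$, so its entropy satisfies

$$-\sum_k\lambda_k\ln\lambda_k\ge\sum_k\lambda_k\ln k=\ln S\int_0^\infty\sum_{k>S^a}\lambda_k\,da .$$

By Fatou's lemma, $\liminf S_{en}/\ln S$ is at least $1/2$ in the regular case. In the critical case it is at least $\int_0^{1/2}(1-2a)\,da=1/4$.

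For $S_{\rm Sh}$, exponents between $0$ and $1$ contribute an additional $1$, giving $3/2$ and $5/4$. Since $\ln\mathcal N\sim2\ln S$, the theorem follows. ∎

## IV. Formation of quantum scars

### A. Scars of unstable fixed points

Ref. [5] quantifies scarring by the overlap with the coherent state at an unstable FP. For the $\pi$-mode it uses $|\pi_+\rangle$, the symmetric combination of the two coherent states.

**Corollary.** Let $|\psi_c\rangle$ be one of these states. For every fixed $\mu$, the largest value of $|\langle\psi_c|\psi\rangle|^2$ over all normalized eigenstates $\psi$ tends to zero as $S\to\infty$.

*Proof.* The energy variance of $\psi_c$ tends to zero, so only eigenstates whose energy approaches the critical value matter. The state $\psi_c$ has Schmidt rank at most two, so the overlap is at most $\lambda_1+\lambda_2$. This tends to zero by (2), on letting $a\to0$. ∎

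The plateau suggested by the data of Ref. [5] is thus a finite-size effect. The overlap may still be much larger than $1/\mathcal N$.

### B. Scars of stable periodic orbits

We now show that Theorem 1(a) cannot be improved. A tube around a stable orbit gives an approximate eigenstate. The difficulty is that near-degenerate levels could mix it with extended states.

**Theorem 2.** For almost every $\mu>0$ there is $\epsilon>0$ with the following property. For all but countably many $E$ with $E_*-\epsilon<|E|<E_*$, and every large $S$, there is an exact eigenstate with eigenvalue $E+O(1/S)$ and

$$S_{en}\le\tfrac12\ln S+O(1),\qquad S_{\rm Sh}\le\tfrac32\ln S+O(1).$$

By Theorem 1, these states have $S_{en}/S_{max}\to1/2$ and $D_1\to3/4$.

*Proof.* We treat $E$ near $-E_*$ and exclude $\mu=1$.

*1. For almost every coupling, nearby levels have the same $\langle\hat V\rangle$.*

Let $\sigma_k(\mu)$ be the sum of the $k$ lowest eigenvalues of $\hat H$. It is concave in $\mu$, with slope bounded by $\mathcal N$. Put $\delta=h^7$ and

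$$\Delta_k(\mu)=2\sigma_k(\mu)-\sigma_k(\mu+\delta)-\sigma_k(\mu-\delta)\ge0 .$$

Then $\int\Delta_k\,d\mu\le2\mathcal N\delta^2$. The set where $\max_k\Delta_k>h\delta$ has measure at most $2\mathcal N^2\delta/h=O(h^2)$, which is summable over $S$. By the Borel–Cantelli lemma, for almost every $\mu$ we have $\max_k\Delta_k\le h\delta$ for all large $S$.

Let $\varphi_\pm$ be unit vectors in the spectral subspace of an energy window of width $h^8$, with $k-1$ levels below the window. Use those levels together with $\varphi_\pm$ as a trial subspace for $\sigma_k(\mu\pm\delta)$. The variational principle gives

$$\sigma_k(\mu+\delta)+\sigma_k(\mu-\delta)\le2\sigma_k(\mu)+2h^8-\delta\big(\langle\hat V\rangle_{\varphi_+}-\langle\hat V\rangle_{\varphi_-}\big).$$

Consequently

$$|\langle\hat V\rangle_{\varphi_+}-\langle\hat V\rangle_{\varphi_-}|\le3h. \tag{6}$$

*2. The symmetric orbit extremizes the average of $z_1z_2$.*

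Near a minimum of $H$, use affine symplectic coordinates $\zeta=(\zeta_s,\zeta_a)$ that are even and odd under spin exchange. They can be chosen smoothly in $\mu$ so that

$$H=-E_*+\omega_-I_s+\omega_+I_a+O(|\zeta|^3),\qquad I_{s,a}=\tfrac12|\zeta_{s,a}|^2 .$$

Here $\omega_\pm^2=1\pm\mu$ for $\mu<1$, and $\omega_\pm^2=\mu^2\pm1$ for $\mu>1$.

Differentiate in $\mu$ at fixed $\zeta$. The motion of the coordinates contributes a total time derivative $\dot g_0$, with $g_0$ even in $\zeta_a$. With primes denoting $\mu$-derivatives,

$$-z_1z_2+\dot g_0=-E_*'+\frac{\omega_-'}{\omega_-}(H+E_*)+cI_a+r,\qquad c=\omega_+\Big(\ln\frac{\omega_+}{\omega_-}\Big)'\ne0 .$$

The remainder $r=O(|\zeta|^3)$ is even in $\zeta_a$.

The plane $\zeta_a=0$ is invariant and carries one degree of freedom. Averaging over its closed orbits writes $r$ on this plane as $v_1(H)+\dot g_1$, with both terms $O(|\zeta|^3)$. The functions $v_1$ and $g_1$ are smooth up to the minimum, by the symplectic Morse lemma [17].

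Extend $g_1$ independently of $\zeta_a$. Then $r-v_1(H)-\dot g_1$ vanishes on the plane, is even in $\zeta_a$, and is $O(|\zeta|^3)$. It is therefore $O(|\zeta|I_a)$. We have obtained smooth functions $v$ and $g$ with

$$z_1z_2-v(H)-\dot g=-cI_a\,[1+O(|\zeta|)]. \tag{7}$$

For $\mu>1$ we carry $g$ to the second minimum by the parity $(y_i,z_i)\to(-y_i,-z_i)$. We then extend $v$ and $g$ smoothly.

Let $\Gamma=\{\vec s_1=\vec s_2,\ H=E\}$. For $E$ near $-E_*$, this is one periodic orbit, or two related by parity. By (7), for large $C$ the function

$$-c^{-1}\big(z_1z_2-v(H)-\dot g\big)+C(H-E)^2$$

is comparable to $\operatorname{dist}(\cdot,\Gamma)^2$ on the whole phase space.

Suppose that $\|(\hat H-E')\varphi\|=O(h^2)$ for a unit vector $\varphi$, with $E'=E+O(h)$. By (S3) and (S4), the Husimi averages of $H-E$, $(H-E)^2$ and $\dot g$ are all $O(h)$. Hence

$$\int\operatorname{dist}(\cdot,\Gamma)^2dQ_\varphi=O(h)\iff\langle\hat V\rangle_\varphi=v(E)+O(h). \tag{8}$$

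*3. An exact eigenstate concentrates on $\Gamma$.*

Exclude the countably many $\mu$ for which $\omega_+/\omega_-$ is rational. The trace of the transverse monodromy matrix of $\Gamma$ is analytic in $E$, and it tends to $2\cos(2\pi\omega_+/\omega_-)$ at the band edge. So, for all but countably many $E$ near the edge, the orbit is elliptic with irrational rotation number.

For such an orbit we use the known Gaussian-beam construction, which follows from the quantum Birkhoff normal form [18]. For every $n$ it provides unit vectors $\varphi$ and numbers $E'=E+O(h)$ with

$$\|(\hat H-E')\varphi\|=O(h^n),\qquad\int\operatorname{dist}(\cdot,\Gamma)^2dQ_\varphi=O(h).$$

Take $n=10$. Up to $O(h^2)$, the vector $\varphi$ lies in the spectral window of width $h^8$ centered at $E'$. This window therefore contains an eigenstate $\psi$. Equations (8) and (6) give $\langle\hat V\rangle_\psi=v(E)+O(h)$. Applying (8) again,

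$$\int\operatorname{dist}(\cdot,\Gamma)^2dQ_\psi=O(h).$$

*4. Entropies.*

Let $d_1$ be the distance on the first sphere to the projection of $\Gamma$, which is a curve. The entropy $S_{en}$ is at most the Wehrl entropy of $\hat\rho_S$ [19]. The Gibbs inequality then gives

$$S_{en}\le\ln\Big[\frac{2S+1}{4\pi}\int e^{-d_1^2/h}d\Omega\Big]+\frac1h\int d_1^2\,dQ_\psi\le\tfrac12\ln S+O(1).$$

Since $z_1=z_2$ on $\Gamma$, the integer $m_1-m_2$ has second moment $O(S)$. Its entropy is thus at most $\frac12\ln S+O(1)$. The entropy of $m_1$ is at most $\ln(2S+1)$, and adding the two bounds controls $S_{\rm Sh}$. ∎

## V. Conclusion

We have turned the numerical measures of ergodicity of Ref. [5] into asymptotic bounds that hold for every eigenstate, at every coupling. At regular energies, an eigenstate keeps at least half of the maximal entanglement and has $D_1\ge3/4$. For almost every coupling, non-ergodic eigenstates with exactly these values exist near both band edges. Scars of unstable fixed points also carry logarithmically growing entanglement, and their overlap with the fixed point vanishes.

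Proposition 1 is independent of the CT model. It applies wherever the interaction couples the velocities of two classical degrees of freedom, in the sense that $\mathfrak m\neq0$.

Some questions remain open. We have not determined the values for typical chaotic eigenstates, and we do not claim that $1/4$ and $5/8$ are optimal. The omission of $E=\pm\mu/4$ from the bounds on $D_1$ comes only from the last algebraic case in Appendix B.

## Appendix A: Proof of the purity estimate

*Reduction to an evolution equation.* By a partition of unity, we may assume that $\chi$ is supported near one point. If $p\ne0$ there, ellipticity gives $\|\chi^wf\|_{\mathfrak S_4}\le\|\chi^wf\|\le ChN(f)$.

Otherwise, write $X_1=(t,\tau)$ and $X_2=X$. Since $\mathfrak m\ne0$, the $X_1$-gradient of $p$ is nonzero. After a translation and rotation of the first phase plane, which preserve singular values, the point has $t=0$ and $\partial_\tau p\ne0$. Locally

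$$p=e\cdot(\tau-a(t,X)),\qquad e\ne0,$$

and we extend the real function $a$ with compact support.

Each of the two parts $\dot X_i\cdot\partial_{X_i}$ of the Hamiltonian vector field annihilates $p$. It follows that $\mathfrak m=\pm e^3\{a,\partial_ta\}$ on $p=0$. Thus $\{a,\partial_ta\}\ne0$ at the base point $(0,X_0)$.

The function $w=\chi^wf$ satisfies $\|(hD_t-a^w(t))w\|\le ChN(f)$. Let $V(t)$ be the unitary propagator of this equation, with $V(0)=1$. Then $g(t)=V(t)^*w(t)$ obeys $\|g\|_{L^2}+\|g'\|_{L^2}\le CN(f)$.

Take a short interval $I$ around $0$, and $B=b^w$ with $b=1$ near $X_0$ and small support. If $\operatorname{supp}\chi$ is small enough, Egorov's theorem gives

$$w(t)=1_I(t)\,V(t)Bg(t)+O(h^\infty)\|f\| .$$

On $I$ we can write $g(t)=|I|^{-1}\int_Ig+\int_Ik(t,s)g'(s)\,ds$ with $|k|\le1$. Multiplication by $k(\cdot,s)$ does not increase the $\mathfrak S_4$ norm. By Minkowski's inequality, it therefore suffices to prove, for every fixed unit vector $g$,

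$$\iint_{I^2}|\langle V(t)Bg,V(s)Bg\rangle|^2\,dt\,ds\le C\sqrt h. \tag{A1}$$

Indeed, the left side is the fourth power of the $\mathfrak S_4$ norm of $1_I(t)V(t)Bg$.

*Almost orthogonality.* Put

$$W_{s,\sigma}=V(s+\sigma)^*V(s),\qquad U=W_{s,\sigma}^*W_{s',\sigma'},$$

$$d=\max\big(|\sigma'-\sigma|,\ |\sigma(s'-s)|\big).$$

We claim that, for every bounded symbol $c$ supported in $\operatorname{supp}b$,

$$|\mathrm{Tr}(c^wU)|\le Ch^{-1}(1+d/h)^{-3}. \tag{A2}$$

Let $X^1,X^2$ denote the position and momentum operators. By Egorov's theorem,

$$UX^jU^*-X^j=r_j^w,$$

where $r_j$ is a bounded symbol that depends smoothly on the four parameters, uniformly in $h$. The smoothness holds because each parameter derivative inserts a commutator $\frac ih[a^w,\,\cdot\,]$, which preserves the symbol class.

We have $U=1$ exactly when $(s,\sigma)=(s',\sigma')$, and also when $\sigma=\sigma'=0$. Taylor's formula therefore gives

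$$r_j=(\sigma'-\sigma)\,b_{j1}+\sigma(s'-s)\,b_{j2},$$

with bounded smooth symbols $b_{jk}$.

To evaluate them, let $\tilde a(s)=V(s)^*a^w(s)V(s)$. At $\sigma=\sigma'=0$ we have $\partial_\sigma U=\frac ih\tilde a(s)$ and $\partial_{\sigma'}U=-\frac ih\tilde a(s')$. Moreover $\tilde a'(0)=(\partial_ta)^w$. When all parameters vanish, it follows that

$$b_{j1}^w=-\tfrac ih[a^w,X^j],\qquad b_{j2}^w=-\tfrac ih[(\partial_ta)^w,X^j].$$

Hence $\det(b_{jk})=\pm\{a,\partial_ta\}\ne0$ at the base point. For small $I$ and $\operatorname{supp}b$, the matrix $(b_{jk})$ is uniformly invertible near $\operatorname{supp}b$.

A matrix parametrix now provides bounded symbols $c_j$, supported in $\operatorname{supp}b$, with

$$\sum_jc_j^wr_j^w=d\,c^w+O(h^\infty)$$

in trace norm. Since $r_j^wU=UX^j-X^jU$, cyclicity of the trace gives

$$d\,\mathrm{Tr}(c^wU)=\sum_j\mathrm{Tr}\big([X^j,c_j^w]\,U\big)+O(h^\infty)=h\,\mathrm{Tr}(\tilde c^wU)+O(h^\infty).$$

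Here $\tilde c$ is a symbol of the same kind as $c$. Such operators have trace norm $O(1/h)$, so three iterations prove (A2).

*Conclusion.* The region $|t-s|\le\sqrt h$ contributes $O(\sqrt h)$ to (A1). Elsewhere set $t=s+\sigma$. The inner product in (A1) is the trace of $W_{s,\sigma}B$ against the fixed operator $|g\rangle\langle Bg|$, whose Hilbert–Schmidt norm is bounded.

The Gram kernel of the family $W_{s,\sigma}B$ is $\mathrm{Tr}(BB^*U)$. For $|\sigma|\ge\sqrt h$, Eq. (A2) yields

$$\iint|\mathrm{Tr}(BB^*U)|\,ds'\,d\sigma'\le Ch^{-1}\cdot h\cdot\frac h{|\sigma|}\le C\sqrt h .$$

By Schur's test, the Gram operator on this region has norm at most $C\sqrt h$. This bounds the remaining part of (A1) and proves Proposition 1. ∎

## Appendix B: Degenerate trajectories

Trajectories are analytic in time, so to prove Lemma 1 we need only exclude identical vanishing.

(i) If $y_1\equiv0$, then $x_1$ and $z_1$ are constant and $z_1=\mu z_2x_1$. This forces $x_1\ne0$. Then $z_2$ is constant and $y_2\equiv0$, so the trajectory is a FP.

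(iii) The linearized equations are $\dot z_i=-y_i$ and $\dot y_i=z_i-\mu x_i^*z_{\bar i}$, where $x_i^*=\pm1$ are the values at the FP. If $y_1\equiv0$, then $z_1,z_2$ are constant. They vanish because $1-\mu^2x_1^*x_2^*\ne0$.

The quadratic part of $\kappa$ is $y_1^2+y_2^2$ at FP-I, which is covered by this case. At a $\pi$-mode it is $\pm(y_1^2-y_2^2)$. If $y_1\equiv\pm y_2$, then $z_1\mp z_2$ is constant. The equation $\dot y_1=\pm\dot y_2$ then makes $z_2\pm z_1$ constant too, and the solution again vanishes.

(ii) Suppose that $\kappa\equiv0$ on a nonconstant trajectory.

*The trajectory avoids the poles.* By symmetry, suppose that $z_1(0)=1$. Equation (1) gives

$$y_1=t+O(t^3),\qquad x_1=\mu\big(\tfrac12z_2t^2-\tfrac13y_2t^3\big)+O(t^4),$$

where the coefficients are initial values. The first two orders of $\kappa/y_1^2=0$ read

$$x_2=-\tfrac12\mu z_2y_2^2,\qquad y_2\big(1+z_2^2+\tfrac12\mu^2z_2^2y_2^2-\tfrac13y_2^2\big)=0 .$$

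The bracket is positive, so $x_2=y_2=0$ and $z_2=\pm1$. But then $\kappa=\mu z_2t^4+O(t^5)$, a contradiction.

*If $x_1x_2$ never vanishes, the trajectory is not recurrent.* Equal signs of $x_1$ and $x_2$ would force $y_1\equiv y_2\equiv0$. With opposite signs, the identity

$$\frac d{dt}(y_1z_2-y_2z_1)=\mu(z_1^2x_2-z_2^2x_1)$$

gives a strictly monotone quantity, which excludes recurrence.

*If $x_1x_2$ vanishes somewhere, then $E=\pm\mu/4$.* Say $x_1(0)=0$. Since the poles are avoided, $y_1\ne0$. Hence $x_2=0$ and $y_2\ne0$ at $t=0$.

The first two derivatives of $x_1/y_1^2+x_2/y_2^2\equiv0$ at $t=0$ give

$$y_1z_1+y_2z_2=0,\qquad y_1y_2+3z_1z_2=0 .$$

It follows that $y_1^2=3z_2^2$ and $y_2^2=3z_1^2$. Together with $y_i^2+z_i^2=1$, this yields $z_1^2=z_2^2=1/4$. Thus $E=-\mu z_1z_2=\pm\mu/4$. ∎

## Appendix C: Weight near an unstable steady state

We prove Lemma 2. The linearized frequencies satisfy $\omega^2=1\pm i\mu$ at a $\pi$-mode, and $\omega^2=1\pm\mu$ at FP-I. In both cases there are linear symplectic coordinates $\zeta=(\eta,\zeta_c)$, with $\eta=(u,v)$, in which the generator $\mathcal L$ of the linearized flow obeys

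$$\mathcal L|u|^2=2\Lambda|u|^2,\qquad\mathcal L|v|^2=-2\Lambda|v|^2,\qquad\mathcal L|\zeta_c|^2=0,\qquad\Lambda>0 .$$

At a $\pi$-mode, $\zeta_c$ is absent. At FP-I, $\eta$ and $\zeta_c$ are the parts of $\zeta$ that are even and odd under spin exchange. We use the Euclidean norm of these coordinates in the definition of $\chi_\alpha$.

Parity and exchange symmetry make $H$ even in $\eta$ and in $\zeta_c$ separately. The nonlinear terms in $\dot\eta$ and $\dot\zeta_c$ therefore have the forms $O(|\zeta|^2)\eta$ and $O(|\zeta|^2)\zeta_c$.

Fix $0<\beta<1/2-\alpha$, and put $L=\ln(1/h)$. Let $\chi_c$ be a cutoff function of $|\zeta_c|/h^\beta$ that equals one near zero, or $\chi_c=1$ if $\zeta_c$ is absent.

Suppose that $b$ is supported in $|\zeta|\le Ch^\beta$ and satisfies

$$|\partial_\eta^\gamma\partial_{\zeta_c}^{\gamma'}b|\le C_{\gamma\gamma'}L\,(\sqrt h+|\eta|)^{-|\gamma|}h^{-\beta|\gamma'|}.$$

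Then $\dot b-\mathcal Lb$ is $O(Lh^{2\beta})$ in the symbol class of (S1). Consequently

$$\langle\mathcal Lb\rangle\to0. \tag{C1}$$

*The core has vanishing weight.* Fix $f\in C_c^\infty$, and let $f_T$ be its average over the linearized flow for times in $[0,T]$. By (C1),

$$\langle f(\eta/\sqrt h)\chi_c\rangle=\langle f_T(\eta/\sqrt h)\chi_c\rangle+o(1).$$

The operator on the right is a tensor product. The Hilbert–Schmidt norm of its first factor is a constant times $\|f_T\|_{L^2}$.

The flow preserves volume, and the overlap of a compact set with its image decays exponentially. Thus $\|f_T\|_{L^2}\to0$ as $T\to\infty$, and

$$\langle f(\eta/\sqrt h)\chi_c\rangle\to0. \tag{C2}$$

*Inner and outer scales.* Fix a large $K$, and define

$$\ell=\ln\frac{|\eta|}{K\sqrt h},\qquad G=\frac{|u|^2-|v|^2}{|\eta|^2}.$$

Then $\mathcal L\ell=\Lambda G$ and $\mathcal LG=2\Lambda(1-G^2)$.

Choose three functions of $\ell$ with values in $[0,1]$ and uniformly bounded derivatives:

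- $f_0$ is supported in $[0,\alpha L+1]$ and equals one on $[\frac12,\alpha L]$.
- $f_{in}\le f_0$ is supported in $[1,\alpha L+1]$ and equals one on $[2,\alpha L]$.
- $f_{out}$ is supported in $[\alpha L+1,(\frac12-\beta)L]$ and equals one except within unit distance of the endpoints.

Put

$$k=\frac{\int f_0}{\int f_{out}},\qquad\theta(\ell)=\int_{-\infty}^\ell(f_0-kf_{out}).$$

Then $\theta\ge0$ has compact support, and $\theta\ge\frac12$ on $\operatorname{supp}f_{in}$. Checking the inner and outer regions separately gives

$$\Lambda^{-1}\mathcal L(\theta G)=\theta'G^2+2\theta(1-G^2)\ge f_{in}-kf_{out}.$$

Multiply the difference of the two sides by $\chi_c$. Since $\theta\le\ell$ on its support, the resulting symbol satisfies (S2) with $\varrho=O(K^{-2})+o(1)$. Applying (C1) to $b=\theta G\chi_c$, we find

$$\langle f_{in}\chi_c\rangle\le k\,\langle f_{out}\chi_c\rangle+O(K^{-2})+o(1).$$

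Now sum over the FPs of energy $E$. The total of the symbols $(f_{in}+f_{out})\chi_c$ is at most one, so

$$\sum\langle f_{in}\chi_c\rangle\le\frac k{1+k}+O(K^{-2})+o(1),\qquad\frac k{1+k}\to\frac\alpha{1/2-\beta}.$$

Finally, $\chi_\alpha^2$ is bounded by the sum over FPs of $f_{in}\chi_c$ and a core symbol of the form in (C2). By (S2) and (S3),

$$\limsup\|\mathrm{Op}(\chi_\alpha)\psi_S\|^2\le\frac\alpha{1/2-\beta}+O(K^{-2}).$$

Letting $K\to\infty$ and $\beta\to0$ proves Lemma 2. ∎

## References

[1] D. N. Page, Phys. Rev. Lett. **71**, 1291 (1993).

[2] E. J. Heller, Phys. Rev. Lett. **53**, 1515 (1984).

[3] M. Feingold and A. Peres, Physica D **9**, 433 (1983).

[4] D. Mondal, S. Sinha, and S. Sinha, Phys. Rev. E **102**, 020101(R) (2020).

[5] D. Mondal, S. Sinha, and S. Sinha, *Quantum transitions, ergodicity, and quantum scars in the coupled top model*, arXiv:2106.03778.

[6] A. Lakshminarayan, arXiv:nlin/0012010; M. S. Santhanam, V. B. Sheorey, and A. Lakshminarayan, arXiv:0707.0041.

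[7] M. Kumari and Á. M. Alhambra, Quantum **6**, 701 (2022).

[8] S. J. Garratt and D. A. Abanin, arXiv:2604.14143.

[9] C. D. Sogge, J. Funct. Anal. **77**, 123 (1988).

[10] H. Koch, D. Tataru, and M. Zworski, Ann. Henri Poincaré **8**, 885 (2007), arXiv:math-ph/0603080.

[11] C. Fefferman, Acta Math. **124**, 9 (1970); L. Carleson and P. Sjölin, Studia Math. **44**, 287 (1972).

[12] M. Mishra and M. K. Vemuri, arXiv:2211.12729; F. Luef and H. J. Samuelsen, arXiv:2407.16259; D. Müller, arXiv:2412.05879.

[13] Y. Colin de Verdière and B. Parisse, Commun. Partial Differ. Equ. **19**, 1535 (1994).

[14] N. Burq and M. Zworski, J. Amer. Math. Soc. **17**, 443 (2004); H. Christianson, arXiv:0803.0697.

[15] A. Hassell, Ann. of Math. **171**, 605 (2010); Y. Colin de Verdière, arXiv:0902.2095; see also S. Gomes and A. Hassell, arXiv:1811.11346.

[16] M. Zworski, *Semiclassical Analysis* (AMS, Providence, 2012); M. Bordemann, E. Meinrenken, and M. Schlichenmaier, Commun. Math. Phys. **165**, 281 (1994).

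[17] Y. Colin de Verdière and J. Vey, Topology **18**, 283 (1979).

[18] J. V. Ralston, Commun. Math. Phys. **51**, 219 (1976). For general semiclassical operators, see V. Guillemin and T. Paul, arXiv:0901.2994, and C. Hériveaux and T. Paul, arXiv:1202.5102, Proposition 2.2.

[19] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973); A. Wehrl, Rep. Math. Phys. **16**, 353 (1979).
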